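\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{subsection}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\pe}{\widetilde{\mathfrak p}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\tN}{\widetilde{\mathcal N}}
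\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Singularities of Nilpotent Orbit Closures for Lie Superalgebras]
{\bf Singularities of Nilpotent Orbit Closures for Classical Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie superalgebras, nilpotent orbits, rational singularities, Springer resolution}

\begin{abstract}
Let $\g=\g_{\0}\oplus\g_{\1}$ be a general linear, orthosymplectic, queer, periplectic or exceptional Lie superalgebra, and let $\N\subseteq\g_{\1}$ be its nilpotent cone. In this paper it is shown that the normalization of every $G_{\0}$-orbit closure in $\N$ has rational singularities. This is the analog for Lie superalgebras of the theorem of Hinich and Panyushev. The proof rests on a vanishing theorem for graded Springer bundles, which holds for every periodic grading of a reductive Lie algebra. For the four infinite families we also obtain the character of the coordinate ring of each normalized orbit closure, and we show that every orbit occurs in an odd Springer sheaf. Further applications are given to symmetric spaces, $\Z$-graded Lie algebras and Dynkin quivers of all types.
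\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\g$ be a complex semisimple Lie algebra. Many uses of its nilpotent cone in representation theory depend on the fact that the orbit closures have mild singularities. The closure of a nilpotent orbit need not be normal \cite{KP2}. However, Hinich \cite{Hin} and Panyushev \cite{Pan} proved that its normalization always has rational singularities. Equivalently, the structure sheaf of a resolution has no higher cohomology. As a result, the ring of functions on the orbit is Cohen--Macaulay and its character is an explicit alternating sum (cf. \cite{McG}). Both proofs use the symplectic form on the orbit.

\subsection{} Now let $\g=\g_{\0}\oplus\g_{\1}$ be a classical Lie superalgebra with $\Lie G_{\0}=\g_{\0}$. Following Kac \cite{Kac}, Jenkins and Nakano \cite{JN} define the nilpotent cone $\N\subseteq\g_{\1}$ as the zero set of the $G_{\0}$-invariant polynomials without constant term. They study the finiteness of the set of $G_{\0}$-orbits on $\N$, and show that $\N$ contains the self-commuting variety of Duflo and Serganova \cite{DS}. Odd nilpotent elements also play a part in the study of tensor functors on representations of $\g$ (see \cite{ES}). The question behind \cite{JN} is how much of the geometry of the ordinary nilpotent cone and its Springer resolution survives for $\N$.

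The singularities of the orbit closures have been understood for two of the infinite families. For $\mathfrak q(n)$ the orbits are nilpotent conjugacy classes of matrices \cite{KP1}. For $\gl(m|n)$ they are nilpotent representations of a cyclic quiver, so their closures are open subsets of affine Schubert varieties \cite[Section 11]{Lus}. In the orthosymplectic case the orbits were classified by Kraft and Procesi \cite{KP2}, and later work has concentrated on $\N$ itself. Resolutions of $\N$ were constructed by Gruson and Leidwanger \cite{GL} and by Motorin \cite{Mot}, and their fibers were studied in \cite{LP}. Cohomology vanishing for mixed Borel subalgebras appears in \cite{BFT}, and character formulas for the full nilpotent cones of certain representations are given in \cite{KrW}. To our knowledge, there has been no general result on the rationality of the singularities of orthosymplectic or periplectic orbit closures.

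The classical argument is not available here. Odd orbits are not symplectic in general, and their normalized closures need not be $\Q$-Gorenstein. Determinantal varieties already give examples for $\gl(m|n)$.

\subsection{} Our main result (Theorems~\ref{T:matrix} and~\ref{T:exceptional}) is the following.

\begin{quote}
\emph{Let $\g$ be one of $\gl(m|n)$, $\osp(m|2n)$, $\mathfrak q(n)$, $\pe(n)$, $D(2,1,\alpha)$, $G(3)$, $F(4)$. Then the normalization of every $G_{\0}$-orbit closure in $\N$ has rational singularities. In particular, it is Cohen--Macaulay.}
\end{quote}

The normalization cannot be omitted. For $\osp(3|2)$ the cone $\N$ is the orbit closure consisting of the pairs of vectors in $\C^3$ with singular Gram matrix. It is singular along the divisor of proportional pairs. We do not determine which orbit closures are normal.

The main result is deduced from a vanishing theorem with a wider scope (Theorem~\ref{T:vanishing}). Let $\theta$ be an automorphism of finite order of a connected reductive group. Let $K$ be the identity component of its fixed subgroup, and let $\fv$ be an eigenspace of $\theta$ in the Lie algebra. If $\fu$ is the nilradical of a $\theta$-stable parabolic subalgebra and $P$ is its normalizer in $K$, we prove that
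\begin{equation}\label{E:intro}
\HH^q\bigl(K\times_P(\fu\cap\fv),\Omega^p\bigr)=0\qquad\text{for all } q>p .
\end{equation}
No positivity assumption is made on the canonical bundle. In particular, (\ref{E:intro}) applies to every Borel subalgebra of $\osp(m|2n)$ and $\pe(n)$. It also yields rational singularities for the normalized closures of the even nilpotent orbits in any symmetric space, and of all orbits in the degree one part of any $\Z$-graded semisimple Lie algebra. A variant of the argument gives the same conclusion for all Dynkin quivers.

\subsection{} The proof has two steps. First, the variety in (\ref{E:intro}) is a component of the fixed locus of an automorphism of the cotangent bundle of a flag variety. This cotangent bundle carries the tilting bundle of Bezrukavnikov and Mirkovi\'c \cite{BM}. The groups in (\ref{E:intro}) are summands of twisted Hochschild homology groups of its endomorphism algebra in negative degrees, and so they vanish. The untwisted form of this observation is due to Buchweitz and Hille \cite{BH}. The idea of obtaining vanishing from traces on the Bezrukavnikov--Mirkovi\'c algebra appears in Propp's work \cite{Pro} on the coherent Springer sheaf of \cite{BCHN}. For inner $\theta$ and Borel subalgebras, (\ref{E:intro}) is closely related to his result.

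Second, an odd orbit closure is usually not the image of a bundle as in (\ref{E:intro}). We attach to each orbit a bundle with a larger image, which contains a family of Grassmannians lying over the orbit. The normal bundle of this family has Euler number a power of $2$, up to sign. This forces the cohomology of the structure sheaf of a resolution of the orbit closure to be a direct summand of the cohomology of $\Omega^d$, shifted by $d$, for a suitable $d$. For this reason (\ref{E:intro}) is needed for all $p$.

\subsection{} The paper is organized as follows. Section~\ref{S:prelims} fixes notation and recalls facts about periodic gradings. The vanishing theorem is proved in Section~\ref{S:vanishing}. The four infinite families are treated in Section~\ref{S:matrix}, and the exceptional Lie superalgebras in Section~\ref{S:exceptional}. Section~\ref{S:applications} contains the applications. The matrix computations are collected in Section~\ref{S:appendix} (Appendix).

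\section{Preliminaries}\label{S:prelims}

\subsection{Notation} We work over $\C$. Suppose that $t$ is a semisimple operator with rational eigenvalues on a vector space $W$. We write $W(t=k)$ for an eigenspace, and $W(t\geq k)$, $W(t>k)$ for the corresponding sums of eigenspaces. Cocharacters are identified with their derivatives.

Let $Z$ be an irreducible affine variety. The normalization of $Z$ has \emph{rational singularities} if and only if $\HH^q(\widetilde Z,\cO)=0$ for all $q>0$, for one (equivalently, every) resolution of singularities $\widetilde Z\to Z$. In that case the normalization is Cohen--Macaulay.

We say that a smooth variety $X$ \emph{satisfies condition} (V) if
\[
\HH^q(X,\Omega_X^p)=0\qquad\text{for all } q>p .
\]
This condition passes to connected components.

\subsection{Classical Lie superalgebras} We call
\[
\gl(m|n),\qquad \osp(m|2n),\qquad \mathfrak q(n),\qquad \pe(n)
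\]
the Lie superalgebras of \emph{matrix type}. The corresponding groups $G_{\0}$ are $GL_m\times GL_n$, $SO_m\times Sp_{2n}$, $GL_n$ and $GL_n$. The algebras $\mathfrak{sl}(m|n)$ with $m\neq n$ and $\mathfrak{psq}(n)$ have the same nilpotent orbits as $\gl(m|n)$ and $\mathfrak q(n)$, so our results apply to them as well.

For $\mathfrak{sl}(n|n)$, $\mathfrak{psl}(n|n)$ and $\fp(n)$, our results concern the orbits of the larger groups $GL_n\times GL_n$ and $GL_n$. The smaller groups can have infinitely many orbits on $\N$. For example, in $\mathfrak{sl}(2|2)$ take a $2\times2$ matrix $X$ of rank one with adjugate $X'$. The odd elements with blocks $X$ and $zX'$, $z\in\C$, lie in $\N$, and no two of them are conjugate.

A cocharacter $t$ of $G_{\0}$ defines a parabolic subalgebra $\g(t\geq0)$ of $\g$. Let $P_t\subseteq G_{\0}$ be the parabolic subgroup with Lie algebra $\g_{\0}(t\geq0)$. The associated \emph{odd Springer map} is the projective morphism
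\[
\mu_t:\ \tN_t=G_{\0}\times_{P_t}\g_{\1}(t>0)\longrightarrow\N,\qquad [g,x]\mapsto g\cdot x .
\]

\subsection{Periodic gradings}\label{SS:gradings} Let $A$ be a connected reductive group with Lie algebra $\fa$. Let $\theta$ be an automorphism of $A$ of finite order, and let $\zeta$ be a root of unity. Set
\[
K=(A^\theta)^\circ,\qquad \fk=\fa^\theta,\qquad \fv=\{x\in\fa:\ \theta x=\zeta x\}.
\]
A nilpotent element $e\in\fv$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\fk$ and $\theta f=\zeta^{-1}f$ \cite{Vin}. We call this a \emph{graded triple}, and take $h=f=0$ if $e=0$. Let $\fc$ be the centralizer of the triple in $\fa$, and let $C$ be its centralizer in $K$. The following facts are obtained from their ungraded versions by taking fixed points and eigenspaces of $\theta$.
\begin{itemize}
\item[(i)] The stabilizer of $e$ is $K_e=C\ltimes R$, where $R$ is connected unipotent and $\Lie R\subseteq\fk(h\geq1)$.
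\item[(ii)] One has $\fv(h=k)=[e,\fk(h=k-2)]$ for $k\geq1$, and $\fv(h=0)=(\fc\cap\fv)\oplus[e,\fk(h=-2)]$.
\end{itemize}
Let $P_h\subseteq K$ be the parabolic subgroup with Lie algebra $\fk(h\geq0)$. By (i) and (ii), the map
\begin{equation}\label{E:resolution}
K\times_{P_h}\fv(h\geq2)\longrightarrow\overline{K\cdot e}
\end{equation}
is a resolution of singularities.

If $\g$ is of matrix type, then $(G_{\0},\g_{\1})\cong(K,\fv)$ for a suitable automorphism $\theta$ of a general linear group $A=GL(V)$. These automorphisms are written down in Section~\ref{SS:theta}. The functions $x\mapsto\operatorname{Tr}(x^k)$ on $\fv$ are $K$-invariant, so the elements of $\N$ correspond to nilpotent endomorphisms of $V$.

\section{Cohomology Vanishing}\label{S:vanishing}

\subsection{} Let $X$ be a smooth quasi-projective variety. A \emph{tilting generator} on $X$ is a vector bundle $\cE$ which generates the derived category of quasi-coherent sheaves and satisfies $\Ext^q(\cE,\cE)=0$ for $q>0$. The second half of the next proof is the orbifold Hochschild--Kostant--Rosenberg theorem \cite{Bar,ACH}. We include the argument since it is short.

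\begin{lemma}\label{L:fixed}
Let $\sigma$ be an automorphism of finite order of a smooth quasi-projective variety $X$. Suppose that $X$ has a tilting generator $\cE$ with $\Ext^q(\cE,\sigma^*\cE)=0$ for $q>0$. Then the smooth variety $F=X^\sigma$ satisfies {\rm(V)}.
\end{lemma}

\begin{proof}
Set $\Lambda=\End(\cE)$. Let $\mathcal K$ be the bar complex on $X\times X$, with terms
\[
\mathcal K^{-k}=(\cE\boxtimes\cE^\vee)\otimes_{\C}\Lambda^{\otimes k},\qquad k\geq0 .
\]
The pairing of $\cE$ with $\cE^\vee$ gives an augmentation $\mathcal K\to\cO_{\Delta_X}$. The functor $R\Hom(\cE\boxtimes\cE^\vee,-)$ takes this map to the bar resolution of the algebra $\Lambda$. Since $\cE\boxtimes\cE^\vee$ is a generator on $X\times X$ \cite[Lemma 3.4.1]{BV}, the complex $\mathcal K$ is a locally free resolution of $\cO_{\Delta_X}$.

Define $\gamma:X\to X\times X$ by $\gamma(x)=(\sigma x,x)$. Then $L\gamma^*\cO_{\Delta_X}=\gamma^*\mathcal K$. This complex lives in degrees $\leq0$, and its terms are direct sums of copies of $\sigma^*\cE\otimes\cE^\vee$. By hypothesis these have no higher cohomology. Therefore,
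\begin{equation}\label{E:connective}
\HH^k(X,L\gamma^*\cO_{\Delta_X})=0\qquad\text{for } k>0 .
\end{equation}

Let $j:F\to X$ be the inclusion and $\delta:F\to F\times F$ the diagonal, so that $\gamma j=(j\times j)\delta$. Restriction of functions gives a map $L(j\times j)^*\cO_{\Delta_X}\to\cO_{\Delta_F}$. By applying $L\delta^*$ and adjunction we obtain
\begin{equation}\label{E:restriction}
L\gamma^*\cO_{\Delta_X}\longrightarrow j_*L\delta^*\cO_{\Delta_F}.
\end{equation}
We claim that this is an isomorphism. Both sides vanish outside $F$. At a point of $F$ choose formal coordinates $x_1,\dots,x_r,y_1,\dots,y_s$ with $\sigma^*x_a=x_a$ and $\sigma^*y_b=\lambda_by_b$, where $\lambda_b\neq1$. The left side is the Koszul complex of the sequence
\[
0,\dots,0,\ (\lambda_1-1)y_1,\dots,(\lambda_s-1)y_s .
\]
The right side is the Koszul complex of $r$ zeros on $F$. The map sends the $y_b$ and their Koszul generators to zero. Since the $y_b$ form a regular sequence defining $F$, the claim follows.

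By the Hochschild--Kostant--Rosenberg theorem, $L\delta^*\cO_{\Delta_F}\cong\bigoplus_p\Omega_F^p[p]$. Thus (\ref{E:connective}) says that $\HH^{p+k}(F,\Omega_F^p)=0$ for all $p$ and all $k>0$.
\end{proof}

\subsection{The exotic $t$-structure} Let $\fa$ be a semisimple Lie algebra with flag variety $\cB$, and let $\cP$ be a conjugacy class of parabolic subalgebras. The affine braid group acts on $D^b\operatorname{Coh}(T^*\cB)$. This action is generated by tensoring with line bundles and by convolution with correspondences attached to the simple roots \cite[Section 1.3]{BM}. Consider the natural projection and closed embedding
\[
T^*\cP\xleftarrow{\ \varpi\ }T^*\cP\times_{\cP}\cB\xrightarrow{\ \iota\ }T^*\cB .
\]
We use the following results of Bezrukavnikov and Mirkovi\'c \cite[Theorem 1.5.1 and Section 4]{BM}.

\begin{theorem}\label{T:BM}
With the notation above, the following hold.
\begin{itemize}
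\item[(a)] There is a unique bounded $t$-structure on $D^b\operatorname{Coh}(T^*\cB)$ for which direct image to $\fa$ is exact and the standard generators of the affine braid group are right exact.
\item[(b)] There is a unique $t$-structure on $D^b\operatorname{Coh}(T^*\cP)$ for which the functor $\cF\mapsto\iota_*\varpi^*\cF\otimes\omega_{\cB}^{1/2}$ is exact. There is a tilting generator $\cE$ on $T^*\cP$ such that, up to a shift, the heart consists of the objects $\cF$ with $\Ext^q(\cE,\cF)=0$ for $q\neq0$.
\end{itemize}
\end{theorem}

\subsection{} We can now prove the vanishing theorem.

\begin{theorem}\label{T:vanishing}
In the setting of Section~\ref{SS:gradings}, let $\fp$ be a $\theta$-stable parabolic subalgebra of $\fa$ with nilradical $\fu$. Let $P$ be the normalizer of $\fp$ in $K$. Then $K\times_P(\fu\cap\fv)$ satisfies {\rm(V)}.
\end{theorem}

\begin{proof}
We may assume that $\fa$ is semisimple. Let $\cP$ be the conjugacy class of $\fp$. Identify $X=T^*\cP$ with the variety of pairs $(\fp',x)$, where $\fp'\in\cP$ and $x$ lies in the nilradical of $\fp'$. The formula
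\[
\sigma(\fp',x)=(\theta\fp',\zeta^{-1}\theta x)
\]
defines automorphisms of finite order of $X$ and of $T^*\cB$.

Dilations of the fibers preserve the line bundles and correspondences which define the braid group action, and $\theta$ permutes them through its action on the Dynkin diagram. Hence conjugation by $\sigma^*$ permutes the standard generators of the affine braid group. By uniqueness, $\sigma^*$ preserves the $t$-structure in Theorem~\ref{T:BM}(a). It commutes with the functor in Theorem~\ref{T:BM}(b), so it also preserves the $t$-structure on $X$. Consequently, $\sigma^*\cE$ lies in the same shift of the heart as $\cE$, and $\Ext^q(\cE,\sigma^*\cE)=0$ for $q>0$. By Lemma~\ref{L:fixed}, $X^\sigma$ satisfies (V).

The tangent space of $\cP^\theta$ at a point $\fp'$ is $(\fa/\fp')^\theta=\fk/(\fk\cap\fp')$. So all $K$-orbits in $\cP^\theta$ are open, and $K/P$ is a connected component. The part of $X^\sigma$ lying over it is $K\times_P(\fu\cap\fv)$.
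\end{proof}

If $t$ is a cocharacter of $K$, then $\fa(t\geq0)$ is a $\theta$-stable parabolic subalgebra. This gives the following.

\begin{corollary}\label{C:oddSpringer}
Let $\g$ be of matrix type. Then $\tN_t$ satisfies {\rm(V)} for every cocharacter $t$ of $G_{\0}$. In particular, $\HH^q(\tN_t,\cO)=0$ for $q>0$.
\end{corollary}

\section{Orbit closures in $\N$: matrix case}\label{S:matrix}

\subsection{} The results of this section are summarized in the following theorem. Its proof occupies Sections~\ref{SS:criterion}--\ref{SS:proof}.

\begin{theorem}\label{T:matrix}
Let $\g$ be $\gl(m|n)$, $\osp(m|2n)$, $\mathfrak q(n)$ or $\pe(n)$, and let $\OO$ be a $G_{\0}$-orbit in $\N$.
\begin{itemize}
\item[(a)] The normalization of $\overline{\OO}$ has rational singularities.
\item[(b)] There is a cocharacter $t$ of $G_{\0}$ such that a shift of the intersection complex $\IC(\overline{\OO})$ is a direct summand of $R\mu_{t*}\Q_{\tN_t}$.
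\end{itemize}
\end{theorem}

\subsection{A criterion for rational singularities}\label{SS:criterion} Let $a:X\to X'$ be a proper morphism of smooth irreducible varieties, and set $r=\dim X'-\dim X$. The Grothendieck dual of the pull-back of forms is a push-forward map
\[
a_*:Ra_*\Omega_X^p\longrightarrow\Omega_{X'}^{p+r}[r].
\]
The cycle class map from Chow groups to $\bigoplus_p\HH^p(\Omega^p)$ commutes with pull-back and with proper push-forward \cite[Sections 2 and 3]{CR}. The next lemma combines this action of correspondences with a splitting argument in the style of Kov\'acs \cite{Kov}.

\begin{lemma}\label{L:criterion}
Let $W$ be an affine space, $Z\subseteq W$ an irreducible closed subvariety, and $Z^\circ\subseteq Z$ a smooth dense open subset. Let $\mu:E\to W$ be a projective morphism, where $E$ is smooth, irreducible and satisfies {\rm(V)}. Suppose that $\mu^{-1}(Z^\circ)$ has an irreducible closed subvariety $\Sigma$ with the following properties.
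\begin{itemize}
\item[(a)] The map $\Sigma\to Z^\circ$ is smooth and surjective, and its relative dimension $d$ equals the codimension of $\Sigma$ in $E$.
\item[(b)] For a fiber $Y$ of this map, the number $\kappa=\int_Yc_d(N_{\Sigma/E})$ is nonzero.
\end{itemize}
Then the normalization of $Z$ has rational singularities, and a shift of $\IC(Z)$ is a direct summand of $R\mu_*\Q_E$.
\end{lemma}

\begin{proof}
Choose a resolution $\pi:\widetilde Z\to Z$ which is an isomorphism over $Z^\circ$. Let $\widetilde\Sigma$ be a resolution of the closure of $\Sigma$ in $E\times_W\widetilde Z$ which is an isomorphism over $\Sigma$. It comes with proper maps $a:\widetilde\Sigma\to E$ and $b:\widetilde\Sigma\to\widetilde Z$ over $W$, and the part of $\widetilde\Sigma$ over $Z^\circ$ is $\Sigma$. In the derived category of $\C[W]$-modules, let $\varphi$ be the composite
\begin{align*}
\RG(\widetilde Z,\cO)&\xrightarrow{\ b^*\ }\RG(\widetilde\Sigma,\cO)\xrightarrow{\ a_*\ }\RG(E,\Omega^d)[d]\\
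&\xrightarrow{\ a^*\ }\RG(\widetilde\Sigma,\Omega^d)[d]\xrightarrow{\ b_*\ }\RG(\widetilde Z,\cO).
\end{align*}

Let $W^\circ=W\setminus(Z\setminus Z^\circ)$. Over $W^\circ$ the source and target of $\varphi$ are $\cO_{Z^\circ}$. There $\varphi$ is multiplication by $b_*a^*a_*(1)$, which by the self-intersection formula equals $b_*c_d(N_{\Sigma/E})=\kappa$.

By Grothendieck duality and Grauert--Riemenschneider vanishing, the dual of $R\pi_*\cO_{\widetilde Z}$ is a shift of the sheaf $\pi_*\omega_{\widetilde Z}$. This sheaf is torsion free on $Z$. Therefore an endomorphism of $\RG(\widetilde Z,\cO)$ is determined by its restriction to $W^\circ$, and $\varphi=\kappa\cdot\operatorname{id}$.

It follows that $\HH^q(\widetilde Z,\cO)$ is a direct summand of $\HH^{q+d}(E,\Omega^d)$. By (V) this group is zero for $q>0$, which proves the first assertion.

The corresponding topological maps give an endomorphism of $R\pi_*\Q_{\widetilde Z}$ which factors through $R\mu_*\Q_E[2d]$ and equals $\kappa$ over $Z^\circ$. By the decomposition theorem, a shift of $\IC(Z)$ is a summand of $R\pi_*\Q_{\widetilde Z}$. The induced endomorphism of this simple summand is nonzero, hence invertible. This proves the second assertion.
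\end{proof}

\subsection{} We next construct the subvariety $\Sigma$. The grading given by $h$ is modified by an element of the centralizer of the triple, as in the theory of good gradings \cite{EK}. The resulting gradings will usually not be good.

\begin{proposition}\label{P:Sigma}
In the setting of Section~\ref{SS:gradings}, let $(e,h,f)$ be a graded triple and let $c$ be a cocharacter of $C$. Set $t=h+c$. Assume that the eigenvalues of $\ad c$ on $\fa$ lie between $-2$ and $2$, and that the eigenvalues of $\ad t$ are even. Let $P\subseteq K$ be the parabolic subgroup with Lie algebra $\fk(t\geq0)$. Let $\Sigma$ be the $K$-orbit of $[1,e]$ in $E=K\times_P\fv(t>0)$.
\begin{itemize}
\item[(a)] The map $\Sigma\to K\cdot e$ is smooth and proper, with fiber $Y=C/(C\cap P)$.
\item[(b)] The restriction of $N_{\Sigma/E}$ to $Y$ is the homogeneous bundle with fiber $(\fc\cap\fv)(c=2)$.
\end{itemize}
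\end{proposition}

\begin{proof}
Note that $\fv(t>0)=\fv(t\geq2)$, and that this space contains $e$.

(a) The stabilizer of $[1,e]$ is $K_e\cap P$. Hence $\Sigma\to K\cdot e$ is a homogeneous fibration with fiber $K_e/(K_e\cap P)$. By the two assumptions on eigenvalues,
\[
\fk(h\geq1)\subseteq\fk(t\geq-1)=\fk(t\geq0).
\]
So the group $R$ in Section~\ref{SS:gradings}(i) lies in $P$, and the fiber is $C/(C\cap P)$. This variety is projective, because $C\cap P$ contains the parabolic subgroup of $C^\circ$ defined by $c$.

(b) The normal space to $\Sigma$ at $[1,e]$ is $\fv(t\geq2)/[e,\fk(t\geq0)]$. The numerator is the sum of the joint eigenspaces $\fv(h=k,\,c=r)$ with $k+r\geq2$. If $k\geq1$, then by Section~\ref{SS:gradings}(ii),
\[
\fv(h=k,\,c=r)=[e,\fk(h=k-2,\,c=r)]\subseteq[e,\fk(t\geq0)].
\]
If $k\leq0$, then necessarily $k=0$ and $r=2$. In this case
\[
\fv(h=0,\,c=2)=(\fc\cap\fv)(c=2)\oplus[e,\fk(h=-2,\,c=2)].
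\]
Therefore $(\fc\cap\fv)(c=2)=\fc\cap\fv(t\geq2)$ maps isomorphically onto the normal space. This map is $(C\cap P)$-equivariant.
\end{proof}

\subsection{} The Euler numbers that we need are computed in the following lemma.

\begin{lemma}\label{L:Euler}
Let $s\geq0$ and $s'\in\{s,s+1\}$. Let $\cS$ and $\cQ$ be the tautological subbundle and quotient bundle on $\Gr(s,s+s')$. Then $S^2\cS\oplus\Lambda^2\cQ^*$ has rank $ss'=\dim\Gr(s,s+s')$, and its top Chern class has degree $\pm2^s$.
\end{lemma}

\begin{proof}
The rank is $\binom{s+1}2+\binom{s'}2=ss'$. We compute with the dual bundle. Let $\delta_k$ be the partition $(k,k-1,\dots,1)$, which equals its own transpose. One has the classical identities for Schur polynomials
\[
\prod_{1\leq a\leq b\leq s}(x_a+x_b)=2^s\,\mathsf s_{\delta_s}(x_1,\dots,x_s),\qquad
\prod_{1\leq a<b\leq s'}(y_a+y_b)=\mathsf s_{\delta_{s'-1}}(y_1,\dots,y_{s'}).
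\]
Thus the top Chern class of $S^2\cS^*$ is $2^s$ times the Schubert class of $\delta_s$, and that of $\Lambda^2\cQ$ is the Schubert class of $\delta_{s'-1}$. These two partitions are complementary in the $s\times s'$ rectangle. Hence the product of their Schubert classes is the class of a point.
\end{proof}

\subsection{Proof of Theorem~\ref{T:matrix}}\label{SS:proof} Identify $(G_{\0},\g_{\1})$ with $(K,\fv)$, where $\fa=\gl(V)$. Let $e\in\OO$ and choose a graded triple $(e,h,f)$. Write
\begin{equation}\label{E:isotypic}
V=\bigoplus_{\ell\geq1}L_\ell\otimes M_\ell .
\end{equation}
Here $L_\ell$ is the simple $\mathfrak{sl}_2$-module of dimension $\ell$, and $M_\ell=\ker f\cap V(h=1-\ell)$. Then $\fc=\bigoplus_\ell\gl(M_\ell)$. The eigenvalues of $h$ on $L_\ell$ are congruent to $\ell-1$ modulo $2$.

We will choose a cocharacter $c$ of $C$ whose eigenvalues on $V$ lie in $\{-1,0,1\}$, such that all eigenvalues of $t=h+c$ on $V$ have the same parity. Proposition~\ref{P:Sigma} then provides a subvariety $\Sigma$ of $E=\tN_t$. It is smooth and proper over $\OO$, and hence closed in $\mu_t^{-1}(\OO)$. The variety $E$ satisfies (V) by Corollary~\ref{C:oddSpringer}. So, by Lemma~\ref{L:criterion} with $Z^\circ=\OO$, it suffices to check that $N_{\Sigma/E}|_Y$ has rank $\dim Y$ and nonzero Euler number.

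\subsubsection{} Let $\g=\gl(m|n)$ or $\mathfrak q(n)$. Let $c$ act on $M_\ell$ by $1$ for even $\ell$, and by $0$ for odd $\ell$. Then $t$ has even eigenvalues, and $c$ commutes with $\prod_\ell GL(M_\ell)$. Therefore $Y$ is a point and the normal bundle is zero. Thus $d=0$ and $\kappa=1$.

\subsubsection{} Let $\g=\osp(m|2n)$ or $\pe(n)$. Let $I$ be the set of even positive integers in the first case, and the set of odd positive integers in the second. We use Lemma~\ref{L:centralizer}. For $\ell\in I$ it gives a decomposition $M_\ell=U_\ell\oplus U_\ell^*$ such that
\[
C=C'\times\prod_{\ell\in I}GL(U_\ell),\qquad
\gl(M_\ell)\cap\fv=S^2U_\ell\oplus\Lambda^2U_\ell^*,
\]
where $C'\subseteq\prod_{\ell\notin I}GL(M_\ell)$.

For $\ell\in I$ choose a decomposition $U_\ell=S_\ell\oplus Q_\ell$ in which $S_\ell$ has dimension $s_\ell=\lfloor\frac12\dim U_\ell\rfloor$. Let $c$ be the cocharacter of $\prod_{\ell\in I}GL(U_\ell)$ with weight $1$ on $S_\ell$ and weight $-1$ on $Q_\ell$. Its eigenvalues on $M_\ell$ are $\pm1$ for $\ell\in I$, and $0$ otherwise. So the eigenvalues of $t$ on $V$ are all even for $\osp(m|2n)$, and all odd for $\pe(n)$.

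The group $C'$ centralizes $t$, and hence lies in $P$. The group $GL(U_\ell)\cap P$ is the stabilizer of $S_\ell$. Consequently,
\[
Y=\prod_{\ell\in I}\Gr(s_\ell,U_\ell),\qquad
(\fc\cap\fv)(c=2)=\bigoplus_{\ell\in I}\bigl(S^2S_\ell\oplus\Lambda^2(U_\ell/S_\ell)^*\bigr).
\]
By Proposition~\ref{P:Sigma}(b), $N_{\Sigma/E}|_Y$ is the external direct sum of the bundles in Lemma~\ref{L:Euler}. It has rank $\dim Y$, and
\[
\kappa=\pm\prod_{\ell\in I}2^{s_\ell}\neq0 .
\]
This completes the proof of Theorem~\ref{T:matrix}. \qed

\section{Orbit closures in $\N$: exceptional case}\label{S:exceptional}

\subsection{} Most orbit closures for the exceptional Lie superalgebras also occur for orthosymplectic ones. The three that remain can be handled directly.

\begin{theorem}\label{T:exceptional}
Let $\g$ be $D(2,1,\alpha)$, $G(3)$ or $F(4)$, and let $\OO$ be a $G_{\0}$-orbit in $\N$. Then the normalization of $\overline{\OO}$ has rational singularities.
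\end{theorem}

\subsection{Proof of Theorem~\ref{T:exceptional}} For $D(2,1,\alpha)$ the image of $G_{\0}$ in $GL(\g_{\1})$ is the same as for $\osp(4|2)$, so Theorem~\ref{T:matrix} applies.

In the other two cases $G_{\0}=SL_2\times H$ and $\g_{\1}=\Hom(\C^2,W)$. Here $H=G_2$ with $\dim W=7$, or $H=Spin_7$ with $\dim W=8$. In both cases $H\subseteq SO(W)$. There are finitely many orbits on $\N$ \cite{Kac,JN}, so each of them is stable under scalars. Therefore $\OO$ consists of all maps $\C^2\to W$ whose image lies in a given $H$-orbit of subspaces of $W$.

The group $H$ is transitive on the isotropic lines and on the nonisotropic lines in $W$. So the orbits of maps of rank at most one are also orbits for $\osp(\dim W|2)$, and we may assume that the images are planes. These planes are degenerate, since the Gram determinant is an invariant. Each is therefore conjugate to a plane $L$ with $w\in L\subseteq w^\perp$, where $w$ is a highest weight vector.

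\subsubsection{} Let $P_w\subseteq H$ be the stabilizer of the line $\C w$. The grading defined by this maximal parabolic subgroup splits $W$ into pieces of dimensions $1,2,1,2,1$ for $G_2$, and $1,3,3,1$ for $Spin_7$. Let $J$ be the sum of the top two pieces. Then $\bar J=J/\C w$ is a maximal isotropic subspace of $\bar W=w^\perp/\C w$. The derived group of the Levi factor of $P_w$ is $SL(\bar J)$.

Let $U$ be the unipotent radical of the stabilizer of $\bar J$ in $SO(\bar W)$. The Lie algebra of $U$ is generated by its part of degree one, which is irreducible under $SL(\bar J)$. The degree one part of $\Lie H$ acts nontrivially on $\bar W$, since it generates $W$ from the lowest weight line. So the image of $P_w$ in $GL(\bar W)$ contains $SL(\bar J)\ltimes U$.

The group $U$ is transitive on the vectors of $\bar W$ with a given norm and a given nonzero image in $\bar W/\bar J^\perp$. It is also transitive on each nonzero coset of $\bar J$ in $\bar J^\perp$. It follows that the $P_w$-orbits on $\PP(\bar W)$ are:
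\begin{itemize}
\item[(1)] the nonisotropic lines not contained in $\bar J^\perp$;
\item[(2)] the isotropic lines not contained in $\bar J^\perp$;
\item[(3)] $\PP(\bar J)$;
\item[(4)] $\PP(\bar J^\perp)\setminus\PP(\bar J)$, which occurs only for $G_2$.
\end{itemize}
In cases (1) and (2), the orbit $H\cdot L$ is dense in the variety of all degenerate planes and of all isotropic planes, respectively. Then $\overline{\OO}$ is an orbit closure for $\osp(\dim W|2)$, and Theorem~\ref{T:matrix} applies.

\subsubsection{} In case (3), the orbit $Y=H\cdot L$ is the image of $H\times_{P_w}\PP(\bar J)$, so it is a flag variety. Let $\cS$ be its tautological bundle of rank two. The total space of $\Hom(\C^2,\cS)$ is a resolution of $\overline{\OO}$.

We may take $L$ to be spanned by $w$ and its image under a negative simple root vector. The corresponding $SL_2$ acts irreducibly on $L$, so the unipotent radical of the stabilizer of $L$ acts trivially on $L$. Hence each $S^k(\C^2\otimes\cS^*)$ is a direct sum of irreducible, globally generated homogeneous bundles. By Bott's theorem these have no higher cohomology, as required.

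\subsubsection{} In case (4), let $Y=H\times_{P_w}\PP(\bar J^\perp)$. This is a $\PP^2$-bundle over the five-dimensional quadric $H/P_w$. Let $\cS$ be its tautological bundle of planes, and let $E$ be the total space of $\Hom(\C^2,\cS)$. A general plane in this family has a one-dimensional radical, which recovers the point of the quadric. Hence $E\to\overline{\OO}$ is a resolution.

Let $\eta$ be the hyperplane class of the quadric, and $\xi$ the class of $\cO(1)$ on the projective bundle. Then $c_1(\cS^*)=\xi+\eta$. If $\alpha$ and $\beta$ are the short and long simple roots, then $w$ has weight $2\alpha+\beta$, and $\bar J^\perp$ has weights $\alpha+\beta$, $\alpha$, $0$. So the bundle with fiber $\bar J^\perp$ has first Chern class $-\eta$. The canonical classes are therefore
\[
K_Y=-5\eta+(\eta-3\xi),\qquad K_E=K_Y+2(\xi+\eta)=-c_1(\cS^*)-\eta .
\]
Thus $-K_E$ is globally generated. The relative Kawamata--Viehweg theorem gives $\HH^q(E,\cO)=0$ for $q>0$. This completes the proof of Theorem~\ref{T:exceptional}. \qed

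\section{Further Applications}\label{S:applications}

\subsection{Characters and flag supervarieties} Let $\g$ be of matrix type, let $e\in\N$, and let $(e,h,f)$ be a graded triple. Choose a maximal torus and positive roots for $G_{\0}$ so that $h$ is dominant. Let $W_{\0}$ be the Weyl group, $\rho_{\0}$ the half sum of the positive roots, and $L_{\0}(\lambda)$ the simple $G_{\0}$-module of highest weight $\lambda$. Define the partition function
\[
\wp_e(\nu;z)=\sum_{k\geq0}z^k\dim S^k\bigl(\g_{\1}(h\geq2)\bigr)_\nu .
\]
The following is the analog of McGovern's formula \cite{McG}.

\begin{corollary}\label{C:character}
The graded multiplicity of $L_{\0}(\lambda)^*$ in the coordinate ring of the normalization of $\overline{G_{\0}\cdot e}$ is
\[
\sum_{w\in W_{\0}}\operatorname{sgn}(w)\,\wp_e\bigl(w(\lambda+\rho_{\0})-\rho_{\0};z\bigr).
\]
In particular, this polynomial has nonnegative coefficients.
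\end{corollary}

\begin{proof}
By Bott's theorem, the sum is the graded multiplicity of $L_{\0}(\lambda)^*$ in the Euler characteristic of the structure sheaf of the resolution (\ref{E:resolution}). By Theorem~\ref{T:matrix} only $\HH^0$ contributes, and $\HH^0$ is the coordinate ring of the normalization.
\end{proof}

Now let $G$ be the supergroup of $\gl(m|n)$, $\osp(m|2n)$ or $\pe(n)$. Let $B$ be the Borel subgroup with Lie superalgebra $\g(t\geq0)$, where the cocharacter $t$ vanishes on no root. Let $\mathcal J$ be the ideal sheaf generated by the odd functions on $G/B$. Sam and Snowden \cite{SS} related the cohomology of super Grassmannians to syzygies of determinantal varieties. Corollary~\ref{C:oddSpringer} gives a relation of this kind for every such $B$.

\begin{corollary}
For all $q,j\geq 0$ there is an isomorphism of $G_{\0}$-modules
\[
\HH^q(G/B,\mathcal J^j/\mathcal J^{j+1})\cong\Tor_{j-q}^{S^\bullet(\g_{\1}^*)}\bigl(\C[\tN_t],\C\bigr)_j ,
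\]
where the last subscript is the internal degree. In particular, the left side is zero for $q>j$.
\end{corollary}

\begin{proof}
Let $\mathcal V$ be the homogeneous bundle on $G_{\0}/B_{\0}$ with fiber $(\g_{\1}/\g_{\1}(t>0))^*$. Then $\mathcal J^j/\mathcal J^{j+1}=\Lambda^j\mathcal V$. The subbundle $\tN_t\subseteq G_{\0}/B_{\0}\times\g_{\1}$ has a Koszul resolution with terms $\Lambda^j\mathcal V\otimes S^\bullet(\g_{\1}^*)$. Its differential vanishes over $0\in\g_{\1}$. So the part of degree $j$ of $\RG(\tN_t,\cO)\otimes^L_{S^\bullet(\g_{\1}^*)}\C$ is $\RG(\Lambda^j\mathcal V)[j]$. Finally, $\RG(\tN_t,\cO)=\C[\tN_t]$ by Corollary~\ref{C:oddSpringer}.
\end{proof}

\subsection{Graded Lie algebras} Theorem~\ref{T:vanishing} is not restricted to Lie superalgebras. When $\theta$ is an involution, the varieties in part (a) below include the associated varieties of discrete series representations. Part (c) was verified case by case for gradings of exceptional Lie algebras by Kra\'skiewicz and Weyman (see \cite{KW}).

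\begin{theorem}\label{T:graded}
The normalization of each of the following varieties has rational singularities:
\begin{itemize}
\item[(a)] $K\cdot(\fu\cap\fv)$, in the setting of Theorem~\ref{T:vanishing};
\item[(b)] $\overline{K\cdot e}$, where $e\in\fv$ is an even nilpotent element of $\fa$;
\item[(c)] any orbit closure in $\fa_1$, where $\fa=\bigoplus_{k\in\Z}\fa_k$ is a graded semisimple Lie algebra and the connected group with Lie algebra $\fa_0$ acts.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $Z$ be the normalization and $E=K\times_P(\fu\cap\fv)$. By Theorem~\ref{T:vanishing}, $\RG(E,\cO)=\C[E]$. This ring is a domain which is finite over $\C[Z]$, so the trace splits the map $\C[Z]\to\RG(E,\cO)$. Since $E$ is smooth, such a splitting implies that $Z$ has rational singularities \cite[Theorem 1]{Kov}.

(b) For $\fp=\fa(h\geq0)$ one has $\fu\cap\fv=\fv(h\geq2)$. Now apply (a) and (\ref{E:resolution}).

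(c) Let $\tau\in\fa_0$ act on $\fa_k$ by $k$. Let $\theta$ act on $\fa_k$ by $\zeta^k$, where the order of $\zeta$ is so large that $\fk=\fa_0$ and $\fv=\fa_1$. Given $e\in\fa_1$, choose a graded triple and set $\fp=\fa(h-\tau\geq0)$. Then $\fu\cap\fv=\fa_1(h\geq2)$, and we conclude as in (b).
\end{proof}

We do not know whether the conclusion holds for every nilpotent orbit of every periodic grading.

\subsection{Dynkin quivers} For quivers of types $A$ and $D$, the orbit closures are known to be normal with rational singularities (see \cite{BZ}). The next result includes type $E$, but it does not address normality.

\begin{theorem}
The normalization of every orbit closure in a representation space of a Dynkin quiver has rational singularities.
\end{theorem}

\begin{proof}
Hernandez and Leclerc \cite[Section 9]{HL} identify the representation space with an affine graded quiver variety, in such a way that the orbits are Nakajima's strata. Each stratum closure is resolved by a component of a smooth graded quiver variety. This is a component of the fixed locus $F$ of a $\C^*$-action on a smooth quiver variety $X$ of finite type \cite{Nak2}. It suffices to show that $F$ satisfies (V).

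The variety $X$ is symplectic, and it is projective and semismall over an affine variety \cite{Nak1}. Let $r=\dim X$. Semismallness gives $\HH^q(X,\Omega^p)=0$ for $p+q>r$ (see \cite[Section 2]{Kal}). The symplectic form gives $\Omega^p\cong\Omega^{r-p}$. Hence $X$ satisfies (V).

As in \cite{CL}, consider the Koszul complex with $\Omega_X^p$ in degree $-p$, whose differential is contraction with the vector field of the action. By (V) it has no hypercohomology in positive degrees. Restriction of forms maps it to $\bigoplus_p\Omega_F^p[p]$. In linearizing coordinates the vector field is $\sum_b m_by_b\,\partial/\partial y_b$ with all $m_b\neq0$. So this map is a quasi-isomorphism, by the same computation as for (\ref{E:restriction}). Therefore $F$ satisfies (V).
\end{proof}

\section{Appendix: Construction of the Automorphisms $\theta$}\label{S:appendix}

\subsection{}\label{SS:theta} For $\mathfrak q(n)$ take $V=\C^n$, $\theta=\operatorname{id}$ and $\zeta=1$. In the other cases let $V=V_{\0}\oplus V_{\1}$ be the natural representation. For $\gl(m|n)$ let $\theta$ be conjugation by the parity operator, and take $\zeta=-1$.

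For the two remaining families take $\zeta=i=\sqrt{-1}$, and equip $V$ with the following nondegenerate bilinear form $\beta$.
\begin{itemize}
\item $\osp(m|2n)$: the spaces $V_{\0}$ and $V_{\1}$ are orthogonal, and $\beta$ is symmetric on $V_{\0}$ and alternating on $V_{\1}$.
\item $\pe(n)$: the spaces $V_{\0}=U$ and $V_{\1}=U^*$ are isotropic, and
\begin{equation}\label{E:periplectic}
\beta(u,\phi)=\phi(u),\qquad\beta(\phi,u)=i\,\phi(u)\qquad(u\in U,\ \phi\in U^*).
\end{equation}
\end{itemize}
Define $x^*$ by $\beta(xv,w)=\beta(v,x^*w)$. Set $\theta(g)=(g^*)^{-1}$, so that $\theta(x)=-x^*$ on $\gl(V)$.

For homogeneous vectors one has $\beta(w,v)=\epsilon_{|w|}\beta(v,w)$, where $(\epsilon_{\0},\epsilon_{\1})$ is $(1,-1)$ in the first case and $(-i,i)$ in the second. It follows that $x^{**}=x$ for even $x$, and $x^{**}=-x$ for odd $x$. Hence $\theta^4=1$, the elements of $\fk$ are even, and
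\[
\fv=\{x\text{ odd}:\ x^*=-ix\}.
\]

For $\osp(m|2n)$ we get $K=SO(V_{\0})\times Sp(V_{\1})$. The map $y\mapsto y+iy^*$ is an isomorphism from $\Hom(V_{\1},V_{\0})$ onto $\fv$.

For $\pe(n)$ we get $K=GL(U)$. One has $\theta(x)=ix^{T}$ on $\Hom(U^*,U)$, and $\theta(y)=-iy^{T}$ on $\Hom(U,U^*)$. So $\fv=S^2U\oplus\Lambda^2U^*$. In all cases, $(K,\fv)\cong(G_{\0},\g_{\1})$.

\subsection{} Finally, we describe the centralizer of a graded triple. We use the notation of (\ref{E:isotypic}).

\begin{lemma}\label{L:centralizer}
Let $\g=\osp(m|2n)$ or $\pe(n)$. Then $\theta$ preserves each factor $GL(M_\ell)$ of the centralizer of the triple in $GL(V)$. Suppose that $\ell$ is even in the first case, or odd in the second. Then there is a decomposition $M_\ell=U_\ell\oplus U_\ell^*$ such that
\[
GL(M_\ell)^\theta=GL(U_\ell),\qquad\gl(M_\ell)\cap\fv=S^2U_\ell\oplus\Lambda^2U_\ell^* .
\]
\end{lemma}

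\begin{proof}
We have $e^*=-ie$, $h^*=-h$ and $f^*=if$. So $\beta$ pairs $V(h=k)$ with $V(h=-k)$, and $\ker f$ is the annihilator of $fV$. Therefore
\[
\beta_\ell(v,w)=\beta(v,e^{\ell-1}w)
\]
is a nondegenerate form on the $\Z_2$-graded space $M_\ell$. If $x\in\fc$, then $x^*\in\fc$ and $\beta_\ell(xv,w)=\beta_\ell(v,x^*w)$. Thus $\theta$ preserves $GL(M_\ell)$, and acts on it as the automorphism attached to $\beta_\ell$.

Now let $\ell$ have the stated parity. Since $e$ is odd, the two homogeneous components of $M_\ell$ are isotropic for $\beta_\ell$, and hence dual to each other. For even $v$ and odd $w$ in $M_\ell$,
\[
\beta_\ell(w,v)=\epsilon_{\1}\,\beta(e^{\ell-1}v,w)=\epsilon_{\1}(-i)^{\ell-1}\beta_\ell(v,w).
\]
In both cases the constant $\epsilon_{\1}(-i)^{\ell-1}$ equals $\pm i$. Let $U_\ell$ be the even component if the sign is $+$, and the odd component otherwise. Then $\beta_\ell$ has the form (\ref{E:periplectic}), and the assertion follows from the computation for $\pe(n)$ in Section~\ref{SS:theta}.
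\end{proof}

\end{document}
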